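# The Pauli problem for metaplectic operators in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which families of metaplectic operators $\hat S$ on $L^2(\mathbb R^d)$ determine every function $u$, up to a constant phase, from the moduli $|\hat Su|$. We prove that no finite family does, in any dimension, and that counterexamples occur in every ball of $L^2$. The same holds for pairwise transversal sequences that converge at a summable rate, and some uncountable compact families fail too. On the other hand, every family of positive measure succeeds, and so does a suitable convergent sequence.

## 1. Introduction

Let $H=L^2(\mathbb R^d)$. Pauli asked whether $|u|$ and $|\hat u|$ determine $u\in H$ up to a constant phase. They do not, so it is natural to allow further metaplectic operators $\hat S$, $S\in\mathrm{Sp}(d,\mathbb R)$. For $d=1$ these are essentially the fractional Fourier transforms, or the free Schrödinger propagators. In general they describe $d$-mode homodyne measurements.

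Up to a linear change of variables, the density $|\hat Su|^2$ depends only on the Lagrangian subspace $L_S=S^{-1}(\{0\}\times\mathbb R^d)$. Let $\Lambda_d$ be the compact manifold of Lagrangian subspaces of $\mathbb R^{2d}$, with any Riemannian metric. Thus $\Lambda_1$ is the circle of angles modulo $\pi$. For $L\in\Lambda_d$ fix $U_L=\hat S$ with $L_S=L$, and put
$$D_L(u,v)=\big\|\,|U_Lu|^2-|U_Lv|^2\big\|_{L^1}.$$
A *Pauli pair* for a nonempty set $E\subset\Lambda_d$ is a linearly independent pair $u,v\in H$ with $D_L(u,v)=0$ for all $L\in E$. We call $E$ *determining* if it has no Pauli pair.

### Previous results

Dense sets are determining, by inversion of the ambiguity function (see [10]).

For $d=1$, Carmeli, Heinosaari, Schultz and Toigo [4] showed that three angles never suffice, and asked about four or more. They also excluded finite sets of rational multiples of $\pi$. Andreys and Jaming [1] excluded finite sets with rational cotangents. The December 2026 preprint [14] settles the question for $d=1$: no finite set of angles is determining. See also [15]. I have seen only excerpts of [14, 15], which concern $d=1$, and I use no result from them.

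Pineau, Ramos and Taylor [13] proved that for $d=1$ every interval is determining, even for Schrödinger equations with potentials. They also showed that for $d\ge2$ the particular family $\{e^{it\Delta}\}_{t\in\mathbb R}$ is not.

To my knowledge two questions remained open.

1. Is some finite set determining when $d\ge2$? Tensor products of one-dimensional examples only treat special families.
2. Already for $d=1$, is every infinite set determining? Can a nowhere dense set be determining?

### New results

Write $[f]=\langle\cdot,f\rangle f$, and let $\|\cdot\|_1$ denote the trace norm. Pairs carry the norm of $H\oplus H$.

**Theorem A.** *Let $d\ge1$, and let $L_1,\dots,L_N\in\Lambda_d$ be distinct, with $N\ge2$. Then every open ball of $H$ contains a Pauli pair for $\{L_1,\dots,L_N\}$. In particular, no finite set is determining.*

*More precisely, put $C_N=(N+1)2^N$. For all $u,v\in H$, every finite-rank orthogonal projection $\Pi$ and every $\varepsilon>0$, there are $u',v'\in H$ with $D_{L_j}(u',v')=0$ for all $j$ and*
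$$\|(u',v')-(u,v)\|\le 4C_N\big\|[u]-[v]\big\|_1^{1/2},\qquad \|\Pi(u'-u)\|+\|\Pi(v'-v)\|<\varepsilon .$$

Two Lagrangians are *transversal* if they meet only in $0$. For $d=1$ this just means that they are distinct.

**Theorem B.** *Let $L_\infty,L_1,L_2,\dots\in\Lambda_d$ be pairwise transversal, with*
$$\sum_n\operatorname{dist}(L_n,L_\infty)<\infty.$$
*Then every open ball of $H$ contains a Pauli pair for $\{L_n\}$. Moreover, $\{L_n\}$ lies in a non-determining compact set without isolated points, which is therefore uncountable.*

For example, in one dimension neither the angles $n^{-\alpha}$ nor the Schrödinger times $n^{\alpha}$ are determining when $\alpha>1$.

**Theorem C.** *Let $d\ge1$.*

1. *Every $E\subset\Lambda_d$ whose closure has positive measure is determining.*
2. *For every $L_\infty\in\Lambda_d$ there is a determining sequence $L_n\to L_\infty$ with $L_\infty,L_1,L_2,\dots$ pairwise transversal.*

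So in every dimension a determining set needs an accumulation point, and one accumulation point can be enough. In particular, the summability in Theorem B cannot be replaced by mere convergence. We do not characterize all determining sets, and the sequence in Theorem C(2) is not explicit.

### Method and credit

Giacchi [8] classified the $L^p$ behaviour of metaplectic operators by using the Dopico–Johnson factorization [5] to discard the factors that only rescale the modulus. What remains is a Fourier multiplier and a partial Fourier transform, and singular multipliers act on only some of the variables. We apply this reduction to phase retrieval. It gives our normal forms, and its rank-one case reduces Theorem C(1) to one dimension.

The iterations behind Theorems A and B are in the spirit of Nash [12] and Brown [2]. The alternating sums in Section 3 adapt the switching components of discrete tomography. Steps 1 and 2 of Proposition 5.1 follow the current and Wronskian argument of [13]. The gluing in Theorem C(2) is suggested by Carleson's thin uniqueness sets [3].

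## 2. Normal forms

We use $\hat f(\xi)=\mathcal Ff(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and
$$\rho(x,\xi)f(t)=e^{-i\pi x\cdot\xi}e^{2\pi i\xi\cdot t}f(t-x).$$
With $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$,
$$\rho(z)\rho(w)=e^{i\pi\sigma(z,w)}\rho(z+w),\qquad \hat S\rho(z)=\rho(Sz)\hat S .$$
For real symmetric $P,Q$ and invertible $M$, let
$$\mathfrak p_Qf=e^{i\pi Qx\cdot x}f,\qquad \mathfrak T_Mf=|\det M|^{1/2}f(M\cdot),\qquad \mathfrak m_P=\mathcal F^{-1}\mathfrak p_{-P}\mathcal F .$$
Let $\mathcal F_{\mathcal J}$ be the Fourier transform in the variables indexed by $\mathcal J\subset\{1,\dots,d\}$. The following factorizations hold up to unimodular constants [5, 6, 8].

* **(F1)** Every metaplectic operator has the form $\mathfrak p_Q\mathfrak T_M\mathfrak m_P\mathcal F_{\mathcal J}$.
* **(F2)** If $L_S=L_{S'}$, the upper right block of $S'S^{-1}$ vanishes, and $\hat S'\hat S^{-1}=\mathfrak p_Q\mathfrak T_M$.
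* **(F3)** If $L_S$ and $L_{S'}$ are transversal, that block is invertible, and $\hat S'\hat S^{-1}=\mathfrak p_Q\mathfrak T_M\mathcal F\mathfrak p_{Q'}$. This operator has a bounded integral kernel.

By (F2), $D_L$ does not depend on the choice of $U_L$, and $D_{SL}(\hat Su,\hat Sv)=D_L(u,v)$. By (F1), we may take $U_L=\mathfrak m_P\mathcal F_{\mathcal J}$. The resulting $2^d$ maps $P\mapsto L$ form the standard atlas of $\Lambda_d$. Since $P\mapsto\mathfrak m_P$ is strongly continuous and
$$\big\||f|^2-|g|^2\big\|_{L^1}\le\|f-g\|\,(\|f\|+\|g\|),\tag{2.1}$$
the function $D_L(u,v)$ is continuous in $(L,u,v)$.

We also use two standard geometric facts. The symplectic group acts transitively on ordered transversal pairs. The Lagrangians not transversal to a given one form a null set.

Throughout, $s$ is the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$. Its Fourier coefficients satisfy $c_0=0$ and $\sum|c_m|^2=1$. Put $s_R(t)=\sum_{|m|<R}c_me^{2\pi imt}$. For bounded $1$-periodic $g$, $f\in H$ and $\eta\ne0$,
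$$\lim_{\lambda\to\infty}\|g(\lambda\eta\cdot x)f\|=\|g\|_{L^2(0,1)}\|f\|,\tag{2.2}$$
because $|g|^2(\lambda\eta\cdot x)$ converges weak-$*$ to its mean. We set $\operatorname{sgn}z=z/|z|$ and $\operatorname{sgn}0=1$.

## 3. Finite families: proof of Theorem A

Write $U_j=U_{L_j}=\hat S_j$. Let $\mathcal T$ be the real Banach space of self-adjoint trace-class operators. Put $fg^*=\langle\cdot,g\rangle f$ and $[f,g]=fg^*+gf^*$, so that $[f+g]=[f]+[g]+[f,g]$.

Let $\mu_j:\mathcal T\to L^1$ be the linear contraction defined by $\int h\,\mu_jT=\operatorname{tr}(TU_j^*hU_j)$ for $h\in L^\infty$. Thus $\mu_j[f]=|U_jf|^2$. Set
$$\mathcal N_j=\ker\mu_j,\qquad\mathcal N=\bigcap_j\mathcal N_j,\qquad q(T)=\operatorname{dist}(T,\mathcal N).$$
Our goal is $[u']-[v']\in\mathcal N$. We measure errors by the seminorm $q$ and not by the individual $D_{L_j}$. This lets us treat Lagrangians with arbitrary intersections.

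The maps $\alpha_zT=\rho(z)T\rho(z)^*$ form a commutative, strongly continuous group of isometries of the trace class. The function $\mu_j\alpha_zT$ is the translate of $\mu_jT$ by the first component of $S_jz$. Hence
$$\alpha_z\mathcal N_j=\mathcal N_j\quad(z\in\mathbb R^{2d}),\qquad(1-\alpha_z)\mathcal T\subset\mathcal N_j\quad(z\in L_j).\tag{3.1}$$
Let $\gamma_k$ be the standard Gaussian probability measure on $L_k$, and put $A_k=\int\alpha_w\,d\gamma_k(w)$.

**Lemma 3.1.**

*(a) Let $J\subset\{1,\dots,N\}$, possibly empty. If $T\in\mathcal T$ lies in $\mathcal N_j$ for all $j\in J$, then $q(T)\le2^N\sum_{k\notin J}\|A_kT\|_1$.*

*(b) If $f,g\in H$ and $z-z'\notin L_k$, then $\|A_k[c\rho(\lambda z)f,\rho(\lambda z')g]\|_1\to0$ as $\lambda\to\infty$, uniformly in $|c|=1$.*

*Proof.* (a) The $A_k$ are commuting contractions. By (3.1), $\prod_{k\notin J}(1-A_k)T\in\mathcal N$. Now use
$$1-\prod_{k\notin J}(1-A_k)=\sum_{k\notin J}\Big(\prod_{l\notin J,\ l<k}(1-A_l)\Big)A_k .$$

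(b) The commutation relations give
$$A_k\big(\rho(\lambda z)\,fg^*\rho(\lambda z')^*\big)=\rho(\lambda z)\Big(\int_{L_k}e^{2\pi i\lambda\sigma(w,z-z')}\alpha_w(fg^*)\,d\gamma_k(w)\Big)\rho(\lambda z')^* .$$
Since $L_k$ is Lagrangian and $z-z'\notin L_k$, the functional $\sigma(\cdot,z-z')$ is nonzero on $L_k$. The integral tends to $0$ in trace norm, by the Riemann–Lebesgue lemma for Bochner integrals. Multiply by $c$ and add the adjoint. ∎

The next lemma is the main step. It adds a prescribed rank-one operator to $[u]-[v]$, modulo $\mathcal N$ and up to a small error.

**Lemma 3.2.** *Let $u,v,\phi\in H$. There are $a_\lambda,b_\lambda\in H$, tending weakly to $0$ as $\lambda\to\infty$, such that $\|a_\lambda\|+\|b_\lambda\|\le C_N\|\phi\|$ and*
$$q\big([u+a_\lambda]-[v+b_\lambda]-[u]+[v]-[\phi]\big)\to0 .\tag{3.2}$$

*Proof.* **Generic shifts.** Choose $y_j,z_j,w_j\in L_j$ with the following property.

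> (G) An integer combination $\sum_j(l_jy_j+m_jz_j+n_jw_j)$ lies outside $L_k$ whenever $(l_j,m_j,n_j)\neq0$ for some $j\ne k$.

This is possible because $L_j\not\subset L_k$ for $j\ne k$, so each of these countably many conditions excludes a proper subspace of $\prod_jL_j^3$. For $I\subset\{1,\dots,N\}$ write $z_I=\sum_{k\in I}z_k$ and $w_I=\sum_{k\in I}w_k$.

**Waves that do not interfere with $u$.** We have $S_jy_j=(0,\eta_j)$ with $\eta_j\neq0$. Define $\phi_j$ and $\delta_j=\delta_j(\lambda)$ by
$$U_j\phi_j=i\operatorname{sgn}(U_ju)\,|U_j\phi|,\qquad U_j\delta_j=s(\lambda\eta_j\cdot x)\,U_j\phi_j .$$
Then $\operatorname{Re}(\overline{U_ju}\,U_j\delta_j)=0$ and $|U_j\delta_j|=|U_j\phi|$. Therefore
$$[u,\delta_j]\in\mathcal N_j,\qquad[\delta_j]-\alpha_{\lambda z_j}[\phi]\in\mathcal N_j .\tag{3.3}$$
By (2.2),
$$\lim_{R\to\infty}\lim_{\lambda\to\infty}\Big\|\delta_j-\sum_{0<|m|<R}c_m\rho(\lambda my_j)\phi_j\Big\|=0.\tag{3.4}$$

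**The pieces.** Consider the following vectors, each with a sign and a set of centres.

| Type | Piece | Indices | Sign | Centres |
|---|---|---|---|---|
| 1 | $\rho(\lambda z_I)\phi$ | $\#I\ge2$ | $(-1)^{\#I+1}$ | $z_I$ |
| 2 | $\rho(\lambda(z_j+w_I))\phi$ | $j\notin I$, $I\ne\emptyset$ | $(-1)^{\#I+1}$ | $z_j+w_I$ |
| 3 | $\rho(\lambda w_I)\delta_j$ | $j\notin I$ | $(-1)^{\#I}$ | $my_j+w_I$, $m\in\mathbb Z\setminus\{0\}$ |

Let $a_\lambda$ be the sum of the pieces with sign $+$, and $b_\lambda$ the sum of those with sign $-$. There are at most $C_N$ pieces, each of norm $\|\phi\|$. All centres are nonzero by (G), and $\rho(\lambda z)\to0$ weakly when $z\neq0$. Together with (3.4), this shows that $a_\lambda,b_\lambda\to0$ weakly.

**Diagonal terms.** The sum of $\text{sign}\cdot[\text{piece}]$ over all pieces equals
$$[\phi]-\prod_{k}(1-\alpha_{\lambda z_k})[\phi]+\sum_j\prod_{k\ne j}(1-\alpha_{\lambda w_k})\big([\delta_j]-\alpha_{\lambda z_j}[\phi]\big).$$
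To check this, expand the products. The terms $[\phi]$ and $\alpha_{\lambda z_j}[\phi]$ cancel, and the remaining terms are those of the table. By (3.1) and (3.3), the displayed operator lies in $[\phi]+\mathcal N$.

**Cross terms.** It remains to show that $q\to0$ for each cross term in the expansions of $[u+a_\lambda]$ and $[v+b_\lambda]$.

Give each piece a word in $\{0,y,z,w\}^N$. Its $k$-th letter records which of $y_k,z_k,w_k$, if any, occurs in the centres of the piece. Distinct pieces have distinct words. Give $u$ and $v$ the centre $0$ and the word $0\cdots0$.

Suppose two words differ in at least two places. By (G), every difference of the corresponding centres lies outside every $L_k$. By Lemma 3.1(b), and (3.4) for pieces of type 3, their cross term $T_\lambda$ satisfies $\|A_kT_\lambda\|_1\to0$ for all $k$. Lemma 3.1(a) with $J=\emptyset$ gives $q(T_\lambda)\to0$.

Two pieces have words differing in exactly one place only in the following cases:

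* they have the same type (and the same $j$, for types 2 and 3), and their sets $I$ differ by one element;
* one has type 1 with $I=\{j,k\}$, and the other has type 2 with indices $(j,\{k\})$;
* they have types 2 and 3, with the same $(j,I)$.

In each case the signs are opposite. One piece is then in $a_\lambda$ and the other in $b_\lambda$, so they produce no cross term.

Finally, the only pieces whose words differ from $0\cdots0$ in exactly one place are the $\delta_j$. They have sign $+$ and produce the terms $[u,\delta_j]$. These lie in $\mathcal N_j$ by (3.3), and $my_j\notin L_k$ for $k\ne j$ and $m\ne0$. So (3.4) and Lemma 3.1 with $J=\{j\}$ give $q([u,\delta_j])\to0$. This proves (3.2). ∎

*Proof of Theorem A.* For $p=(u,v)$ put $\Phi(p)=[u]-[v]$, and let $\Pi$ act on both components. Exchanging the roles of $u$ and $v$ shows that Lemma 3.2 also holds with $-[\phi]$ in place of $[\phi]$.

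We claim that if $\Phi(p)+T\in\mathcal N$ and $\varepsilon'>0$, then there is $h\in H\oplus H$ with
$$\|h\|\le2C_N\|T\|_1^{1/2},\qquad\|\Pi h\|<\varepsilon',\qquad q(\Phi(p+h))<\varepsilon'.\tag{3.5}$$
If $T=0$, take $h=0$. Otherwise the spectral theorem approximates $T$ within $\varepsilon'/2$ by a finite sum $\sum_r\pm[\phi_r]$ with $\sum\|\phi_r\|^2\le\|T\|_1$. Apply Lemma 3.2 to these terms successively, each time to the pair obtained so far, with total $q$-error less than $\varepsilon'/2$.

The increments $h_r$ come from weakly null families. So we can make $\Pi h_r$, and the inner products of $h_r$ with the earlier increments, as small as we wish. Then $h=\sum h_r$ satisfies
$$\|h\|^2\le\sum_r\|h_r\|^2+\|T\|_1\le4C_N^2\|T\|_1,$$
and (3.5) follows.

Now let $p_0=(u,v)$ and $\kappa=\|\Phi(p_0)\|_1$. We may assume $\kappa>0$. Starting from $T_0=-\Phi(p_0)$, repeated use of (3.5) gives $p_n$ and $T_n$ with
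$$\Phi(p_n)+T_n\in\mathcal N,\qquad\|T_n\|_1\le4^{-n}\kappa,\qquad\|p_{n+1}-p_n\|\le2^{1-n}C_N\kappa^{1/2},$$
and with $\sum_n\|\Pi(p_{n+1}-p_n)\|<\varepsilon/2$. The limit $(u',v')$ satisfies $\Phi(u',v')\in\mathcal N$ and the stated bounds.

For the first assertion, let $f\ne0$ and take a unit vector $g\perp f$. Apply the result to $u=f$ and $v=f+\tau g$ with small $\tau>0$, where $\Pi$ projects onto $\operatorname{span}\{f,g\}$. Then $u'$ and $v'$ lie within $O(\tau^{1/2})$ of $f$. If $\varepsilon$ is small enough in terms of $\tau$ and $f$, then $\Pi u'$ and $\Pi v'$ are linearly independent, and hence so are $u'$ and $v'$. ∎

## 4. Infinite families that fail: proof of Theorem B

The constant $C_N$ grows with $N$, so Theorem A does not pass to infinite families. We now correct one measurement at a time, almost without disturbing the others.

Assume the hypotheses of Theorem B, and write $U_n=U_{L_n}$ and $D_n=D_{L_n}$. Let $\mathcal X$ be the set of pairs $(u,v)$ such that $U_\infty u$ and $U_\infty v$ lie in $C_c^\infty(\mathbb R^d)$ and have equal moduli. By (F2), $\mathcal X$ does not depend on the choice of $U_\infty$.

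Fix a finite index $j$. After a symplectic change of coordinates we may assume
$$U_j=\mathrm{Id},\qquad U_\infty=\mathcal F,\qquad U_n=\mathcal F\mathfrak p_{Q_n}\ \ (n\neq j),\qquad\sum_{n\ne j}\|Q_n\|<\infty .\tag{4.1}$$
Indeed, the Lagrangians transversal to $\{0\}\times\mathbb R^d$ are the graphs $\{(x,-Qx)\}$, and $Q$ is a smooth coordinate that vanishes at $L_\infty$.

For $(u,v)\in\mathcal X$, the bound $|e^{i\pi Qx\cdot x}-1|\le\pi\|Q\||x|^2$ and (2.1) give
$$D_n(u,v)\le2\pi\|Q_n\|\,\|u\|\,\big(\||x|^2u\|+\||x|^2v\|\big),\qquad n\ne j.\tag{4.2}$$
In particular $\sum_nD_n(u,v)<\infty$ on $\mathcal X$.

**Lemma 4.1.** *Assume (4.1). Let $(u,v)\in\mathcal X$, let $K$ be an axis-parallel cube, $B$ a ball, $h\in\mathbb R^d$ and $\beta,\varepsilon>0$. There are $a,b$ with $\hat a,\hat b\in C_c^\infty$ supported outside $B$, $|\hat a|=|\hat b|$ and $\|a\|^2=\|b\|^2\le\beta|K|$, such that*
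$$\big\||u+a|^2-|v+b|^2-|u|^2+|v|^2-\beta(1_K-1_{K+h})\big\|_{L^1}<\varepsilon,\tag{4.3}$$
$$\sum_{n\ne j}\big(D_n(u+a,v+b)-D_n(u,v)\big)_+<\varepsilon.\tag{4.4}$$

*Proof.* We use three parameters. First $\ell$ is chosen small, then the integer $R$ large, then $\lambda$ large.

Divide $K$ into cubes $y_r+[0,\ell)^d$, $1\le r\le|K|\ell^{-d}$. Put $\chi=\sqrt\beta\,1_{[0,\ell)^d}$ and $\hat\psi=\hat\chi\,\zeta(\cdot/R)$, where $\zeta\in C_c^\infty$, $0\le\zeta\le1$, and $\zeta=1$ near $0$. Define
$$g_r(x)=\psi(x-y_r)\,s_R(\lambda R^rx_1),$$
$$a=\sum_ri\operatorname{sgn}(u(y_r))\,g_r,\qquad b=\sum_ri\operatorname{sgn}(v(y_r+h))\,g_r(\cdot-h).$$

**Supports and moments.** Expand $s_R$. Then $a$ is a finite sum of multiples of the functions $\psi(x-y_r)e^{2\pi i\lambda mR^rx_1}$ with $0<|m|<R$. The integers $mR^r$ are distinct and nonzero. So for large $\lambda$ these functions have pairwise disjoint Fourier supports, all outside $B$. The corresponding terms of $b$ have the same Fourier moduli.

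Hence $|\hat a|=|\hat b|$ and $\|a\|^2\le\sum_r\|\psi\|^2\le\beta|K|$. For large $\lambda$ these supports also avoid those of $\hat u$ and $\hat v$, so $(u+a,v+b)\in\mathcal X$.

Multiplication by $|x|^2$ does not enlarge Fourier supports. Therefore
$$\||x|^2a\|^2\le\sum_r\||x|^2\psi(\cdot-y_r)\|^2 .$$
As $R\to\infty$, $\hat\psi\to\hat\chi$ in the Sobolev space $H^2$, so the right side tends to $\beta\int_K|x|^4$. The same holds for $b$, with $K+h$ in place of $K$.

By (4.2), $D_n(u+a,v+b)\le C\|Q_n\|$ once $R$ and $\lambda$ are large, with $C$ independent of all three parameters. So we can fix $n_0$ in advance such that the terms $n>n_0$ contribute less than $\varepsilon/2$ to (4.4).

**The measurement $j$.** Define $a^0,b^0$ like $a,b$, with $\chi$ and $s$ in place of $\psi$ and $s_R$. By (2.2),
$$\lim_{R\to\infty}\limsup_{\lambda\to\infty}\big(\|a-a^0\|+\|b-b^0\|\big)=0 .$$
We have $|a^0|^2=\beta1_K$. On the $r$-th cube $\operatorname{Re}(\overline{u(y_r)}\,a^0)=0$. Since $u$ is Lipschitz,
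$$|u+a^0|^2=|u|^2+\beta1_K+O(\ell)1_K.$$
The same holds for $v+b^0$ on $K+h$. With (2.1), this gives (4.3).

**The measurements $n\le n_0$, $n\ne j$.** The operator $U_n=\mathcal F\mathfrak p_{Q_n}$ turns modulations into translations. Also
$$|U_n(f(\cdot-y))|=|U_nf|(\cdot-Q_ny).$$
Thus $U_n(u+a)$ and $U_n(v+b)$ are finite sums of fixed $L^2$ functions, multiplied by phases and translated apart as $\lambda\to\infty$. Their cross terms tend to $0$ in $L^1$. Comparing the diagonal terms in pairs gives
$$\limsup_{\lambda\to\infty}D_n(u+a,v+b)\le D_n(u,v)+|K|\ell^{-d}\,\big\||U_n\psi|^2-|U_n\psi|^2(\cdot-Q_nh)\big\|_{L^1}.$$
As $R\to\infty$, we have $\psi\to\chi$. After rescaling, the last term tends to
$$\beta|K|\,\|G_\ell-G_\ell(\cdot-\ell Q_nh)\|_{L^1},\qquad G_\ell=\big|\mathcal F\mathfrak p_{\ell^2Q_n}1_{[0,1)^d}\big|^2 .$$
This tends to $0$ as $\ell\to0$, because $G_\ell\to G_0$ in $L^1$ and translation is continuous in $L^1$. Only finitely many $n$ are involved, so (4.4) follows. ∎

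**Lemma 4.2.** *Let $p\in\mathcal X$, let $j$ be a finite index, $B$ a ball and $\varepsilon>0$. There is $p'\in\mathcal X$ such that both components of $U_\infty(p'-p)$ vanish on $B$, and*
$$\|p'-p\|^2\le D_j(p),\qquad D_j(p')<\varepsilon,\qquad\sum_{n\ne j}\big(D_n(p')-D_n(p)\big)_+<\varepsilon .$$

*Proof.* By (F2), changing $U_\infty$ only replaces $B$ by another bounded set. So we may assume (4.1).

Let $p=(u,v)$ and $e=|u|^2-|v|^2$. Since $\|u\|=\|v\|$, the positive and negative parts $e_\pm$ both have integral $\kappa=D_j(p)/2$. We may assume $\kappa>0$. Let $K,K'$ range over the cubes of a fine grid inside a large cube, and put
$$\beta_{KK'}=\frac1{\kappa|K|}\int_Ke_-\int_{K'}e_+ .$$
Then $2\sum\beta_{KK'}|K|\le D_j(p)$. For a suitable grid, $\sum\beta_{KK'}(1_K-1_{K'})$ is within $\varepsilon/2$ of $-e$ in $L^1$.

Apply Lemma 4.1 successively to the finitely many nonzero terms, with errors summing to less than $\varepsilon/2$. Each time, enlarge $B$ so that it contains all previous Fourier supports. The pair stays in $\mathcal X$, and the increments are orthogonal. The three bounds follow by addition. ∎

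**Proposition 4.3.** *Let $p_0\in\mathcal X$, let $B$ be a ball and $\varepsilon>0$. There are $p\in H\oplus H$ and a compact set $E'\supset\{L_n\}$ without isolated points such that $D_L(p)=0$ for all $L\in E'$, $U_\infty p=U_\infty p_0$ on $B$, and*
$$\|p-p_0\|^2\le\sum_{n\ge1}D_n(p_0)+\varepsilon .$$

*Proof.* At step $i\ge1$ we correct one measurement and add one new Lagrangian $L_{-i}$. Fix nonzero integers $j_i>-i$ such that every nonzero integer occurs infinitely often. Put $\varepsilon_i=2^{-i}\varepsilon/3$.

Given $p_{i-1}$, apply Lemma 4.2 to the current family, with index $j_i$ and tolerance $\varepsilon_i$. Use a ball that contains $B$ and all previous supports. Call the result $p_i$.

By continuity of $D$, we can then choose $L_{-i}$ within distance $\varepsilon_i$ of $L_{j_i}$, with $D_{-i}(p_i)<\varepsilon_i$. We take it transversal to $L_\infty$ and to every current member of the family. The enlarged family still satisfies the hypotheses of Theorem B.

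Let $\Sigma_i$ be the sum of $D_n(p_i)$ over the family after step $i$. Then
$$0\le\Sigma_i\le\Sigma_{i-1}-D_{j_i}(p_{i-1})+3\varepsilon_i .$$
Summing over $i$ gives
$$\sum_i\|p_i-p_{i-1}\|^2\le\sum_iD_{j_i}(p_{i-1})\le\Sigma_0+\varepsilon .$$
The increments are orthogonal. So $p_i$ converges to some $p$ that satisfies the stated bound, and $U_\infty p=U_\infty p_0$ on $B$.

For each $n$ we have $D_n(p_i)<\varepsilon_i$ for infinitely many $i$, so $D_n(p)=0$. Each $L_n$ is a limit of other members of the final family. Take $E'$ to be the closure of that family. ∎

*Proof of Theorem B.* Let $0\ne f\in C_c^\infty$, and define $p_0\in\mathcal X$ by $U_\infty p_0=(f,e^{i\tau x_1}f)$ with $0<\tau<1$. By (4.2) and dominated convergence, $\sum_nD_n(p_0)\to0$ as $\tau\to0$.

Apply Proposition 4.3 with $B\supset\operatorname{supp}f$. The components of $p$ are linearly independent, because their images under $U_\infty$ are already independent on $B$. For small $\tau$ and $\varepsilon$, both components are as close to $U_\infty^{-1}f$ as we wish. Such vectors are dense in $H$. ∎

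## 5. Families that succeed: proof of Theorem C

**Proposition 5.1.** *Let $u_0,v_0\in L^2(\mathbb R)$. If $|\mathfrak m_tu_0|=|\mathfrak m_tv_0|$ for all $t$ in a set $E\subset\mathbb R$ of positive measure, then $u_0$ and $v_0$ are linearly dependent.*

*Proof.* The functions $u=\mathfrak m_tu_0$ and $v=\mathfrak m_tv_0$ solve $\partial_tu=\frac i{4\pi}u_{xx}$. We use the local smoothing and Strichartz estimates [11, Ch. 4]: for $\chi\in C_c^\infty(\mathbb R)$,
$$\sup_{T\in\mathbb R}\|\chi\,\mathfrak m_tf\|_{L^2([T,T+1];H^{1/2})}\le C_\chi\|f\|,\qquad\|\mathfrak m_tf\|_{L^4(\mathbb R;L^\infty)}\le C\|f\| .\tag{5.1}$$
Let $(\cdot,\cdot)$ denote the bilinear distributional pairing. For $f,g\in H^{1/2}_{\rm loc}$, define the distribution $gf'$ by $(gf',\varphi)=(f',\varphi g)$, using the duality of $H^{-1/2}$ and $H^{1/2}$.

**Step 1: the currents agree.** Let $\varphi\in C_c^\infty$ be real, and put $A(x)=\int_{-\infty}^x\varphi$. For Schwartz data,
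$$\frac d{dt}\int A|u|^2\,dx=\frac1{2\pi}\operatorname{Im}(\bar uu_x,\varphi).$$
By (5.1), the integrated form of this identity extends to $L^2$ data. So $\int A(|u|^2-|v|^2)\,dx$ is locally absolutely continuous in $t$. It vanishes on $E$, and hence its derivative vanishes almost everywhere on $E$.

Now use a countable dense family of test functions, together with $2\operatorname{Re}(\bar uu_x)=(|u|^2)_x$. For almost every $t\in E$ we obtain
$$u,v\in H^{1/2}_{\rm loc}\cap L^\infty,\qquad|u|=|v|,\qquad\bar uu_x=\bar vv_x .$$

**Step 2: the Wronskian vanishes.** Fix such a $t$. The identity $(u_x,\psi\bar u)=(v_x,\psi\bar v)$ extends from test functions to compactly supported $\psi\in H^{1/2}\cap L^\infty$. Indeed, mollifications of $\psi$ are bounded in this algebra, so their products with $\bar u$ and $\bar v$ converge weakly in $H^{1/2}$.

Take $\psi=\varphi\,uv/(|u|^2+\delta)$ with $\delta>0$. Then
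$$(u_x,\varphi F_\delta(v))=(v_x,\varphi F_\delta(u)),\qquad F_\delta(z)=\frac{z|z|^2}{|z|^2+\delta}.$$
The maps $F_\delta$ are uniformly Lipschitz and tend uniformly to the identity as $\delta\to0$. Hence $\varphi F_\delta(u)\to\varphi u$ weakly in $H^{1/2}$, and likewise for $v$. Therefore
$$W(t):=(vu_x-uv_x,\varphi)=0\qquad\text{for almost every }t\in E .$$

**Step 3: analytic continuation in time.** By (5.1), the bilinear map $(u_0,v_0)\mapsto W(t)/(t-i)^2$ is bounded from $L^2\times L^2$ to $L^1(\mathbb R)$. For Schwartz data,
$$W(t)=2\pi i\iint(\xi-\eta)\,\hat u_0(\xi)\hat v_0(\eta)\,\hat\varphi(-\xi-\eta)\,e^{-i\pi t(\xi^2+\eta^2)}\,d\xi\,d\eta,$$
which is bounded and holomorphic in $\operatorname{Im}t<0$.

By density, $W(t)/(t-i)^2$ belongs to the Hardy space $\mathcal H^1$ of the lower half-plane for all $L^2$ data. The formula remains valid at $t=-i$, because both sides are continuous in the data there.

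An $\mathcal H^1$ function whose boundary values vanish on a set of positive measure is zero [7, Ch. II]. So $W(-i)=0$ for every $\varphi$. This says that $gf'-fg'=0$, where $\hat f=e^{-\pi\xi^2}\hat u_0$ and $\hat g=e^{-\pi\xi^2}\hat v_0$. The functions $f$ and $g$ are entire, so they are linearly dependent. Hence so are $u_0$ and $v_0$. ∎

*Proof of Theorem C(1).* Suppose $D_L(u,v)=0$ on $E$, and hence on $\overline E$. By (F1), after replacing $u,v$ by $\mathcal F_{\mathcal J}u,\mathcal F_{\mathcal J}v$ for some $\mathcal J$, the closed set
$$\mathcal E=\{P:\ |\mathfrak m_Pu|=|\mathfrak m_Pv|\}$$
of symmetric matrices has positive Lebesgue measure.

Let $\Theta$ be a countable dense set of unit vectors in $\mathbb R^d$. Fix $\theta\in\Theta$. By Fubini's theorem, for almost every $P\in\mathcal E$ the set $\{t:P+t\theta\theta^T\in\mathcal E\}$ has positive measure. Choose one $P$ that works for all $\theta\in\Theta$, and put $f=\mathfrak m_Pu$ and $g=\mathfrak m_Pv$.

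The multiplier $\mathfrak m_{t\theta\theta^T}$ acts as the one-dimensional operator $\mathfrak m_t$ on each line parallel to $\theta$. By Fubini's theorem and Proposition 5.1, the restrictions of $f$ and $g$ to almost every such line are linearly dependent.

So the continuous function
$$h\longmapsto\int|f(x)g(x+h)-g(x)f(x+h)|\,dx$$
vanishes almost everywhere on $\mathbb R\theta$, and hence everywhere on that line. These lines have dense union, so the function vanishes identically. Thus $f\otimes g=g\otimes f$, and $u,v$ are linearly dependent. ∎

To pass from open sets to a sequence, we show that a weakly null perturbation of bounded size can repair only a summable total error.

**Lemma 5.2.** *Let $L_1,L_2,\dots$ be pairwise transversal. Let $u_m\to u$ and $v_m\to v$ weakly, with $\|u_m\|,\|v_m\|\le1$. If $D_{L_n}(u_m,v_m)=0$ whenever $n\le m$, then $\sum_nD_{L_n}(u,v)\le2$.*

*Proof.* Fix a ball $B$ and an integer $N$. Put $U_n=U_{L_n}$, $K_n=U_n^*1_BU_n$ and $K=\sum_{n\le N}K_n$. Each $K_n$ is an orthogonal projection. By (F3), $K_nK_{n'}$ is Hilbert–Schmidt for $n\ne n'$. Hence $K^2-K$ is compact.

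The sequence $f_m=u_m-u$ is weakly null, and $\limsup\|f_m\|\le1$. Therefore
$$\langle Kf_m,f_m\rangle^2\le\|Kf_m\|^2\|f_m\|^2=\big(\langle Kf_m,f_m\rangle+o(1)\big)\|f_m\|^2 .$$
It follows that $\limsup_m\sum_{n\le N}\|K_nf_m\|^2\le1$. The same holds for $g_m=v_m-v$.

Now test the identity $|U_nu_m|^2=|U_nv_m|^2$ against $1_B\operatorname{sgn}(|U_nu|^2-|U_nv|^2)$. The terms linear in $f_m$ or $g_m$ tend to $0$, so
$$\int_B\big||U_nu|^2-|U_nv|^2\big|\le\|K_nf_m\|^2+\|K_ng_m\|^2+o(1).$$
Sum over $n\le N$ and let $m\to\infty$. Then let $B$ and $N$ grow. ∎

*Proof of Theorem C(2).* Choose inductively a countable dense set $\mathcal D\subset\Lambda_d$ whose members are transversal to each other and to $L_\infty$. Let $\Omega_k$ be the open ball of radius $1/k$ about $L_\infty$. Let $\Pi_k$ be finite-rank orthogonal projections increasing to the identity.

We claim that there is a finite set $E_k\subset\mathcal D\cap\Omega_k$ with the following property: if $\|u\|,\|v\|\le1$ and $D_L(u,v)=0$ for all $L\in E_k$, then
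$$\|\Pi_k([u]-[v])\Pi_k\|\le1/k .\tag{5.2}$$

Suppose not. Enumerate $\mathcal D\cap\Omega_k$, take a counterexample $(u_m,v_m)$ for its first $m$ members, and pass to a weakly convergent subsequence. The limit $(u,v)$ satisfies $\|\Pi_k([u]-[v])\Pi_k\|\ge1/k$. By Lemma 5.2,
$$\sum_{L\in\mathcal D\cap\Omega_k}D_L(u,v)\le2 .$$
Every nonempty open subset of $\Omega_k$ contains infinitely many members of $\mathcal D$. So continuity forces $D_L(u,v)=0$ throughout $\Omega_k$. Part (1) then gives $[u]=[v]$, a contradiction. This proves the claim.

Let $E=\bigcup_kE_k$. If $D_L(u,v)=0$ on $E$, then after scaling (5.2) holds for every $k$, so $[u]=[v]$. Thus $E$ is determining. It is infinite by Theorem A, and it has only finitely many points outside each $\Omega_k$. So it is a sequence converging to $L_\infty$. ∎

## 6. The endpoint of the summability condition

Let $d=1$. The Lagrangians of $\mathfrak m_n$, $n\in\mathbb Z$, converge to that of $\mathcal F$ at rate $1/|n|$. The next result shows that Proposition 4.3 is false at this rate.

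**Proposition 6.1.** *Suppose $|\mathfrak m_nu|=|\mathfrak m_nv|$ for all $n\in\mathbb Z$, and that $\hat u,\hat v$ are $C^1$ near a compact interval $I$ of positive length. Then $\hat u'\,\overline{\hat u}=\hat v'\,\overline{\hat v}$ on $I$. In particular, $(\hat u,\hat v)$ cannot equal $(f,e^{i\eta}f)$ on $I$ unless $f=0$ there.*

*Proof.* By continuity of $D$, we have $|\hat u|=|\hat v|$. Put
$$k(\eta,\xi)=\hat u(\eta+\xi)\overline{\hat u(\eta)}-\hat v(\eta+\xi)\overline{\hat v(\eta)} .$$
The Fourier transform of $|\mathfrak m_nu|^2-|\mathfrak m_nv|^2$ at $\xi$ is
$$e^{-i\pi n\xi^2}\int e^{-2\pi in\xi\eta}k(\eta,\xi)\,d\eta,$$
and this vanishes for every $n$. So for each $\xi\ne0$, the periodization $\sum_{m\in\mathbb Z}k(\eta+m/\xi,\xi)$ vanishes for almost every $\eta$.

For $0<\xi<1$, the Cauchy–Schwarz inequality gives
$$\int_I|k(\eta,\xi)|\,d\eta\le\sum_{m\ne0}\nu(m/\xi),\qquad\nu(y)=\int_{y+I+[0,1]}\big(|\hat u|^2+|\hat v|^2\big).$$
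The function $\nu$ is integrable. Substitute $y=m/\xi$, and use $\sum_{a\le m\le2a}1/m\le2$ for $a>0$. For $0<h<1/2$ this yields
$$\int_h^{2h}\int_I|k(\eta,\xi)|\,d\eta\,\frac{d\xi}{\xi^2}\le2\int_{|y|\ge1/(2h)}\nu(y)\,dy .$$
As $h\to0$, the right side tends to $0$. The left side tends to $(\log2)\int_I|\hat u'\overline{\hat u}-\hat v'\overline{\hat v}|$. ∎

Whether the integer times are determining is left open.
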